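\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\qn}{{\mathfrak q(n)}}
\newcommand{\Oint}{{\mathcal O^{\ge0}_{int}}}
\newcommand{\Cl}{{\mathrm{Cl}}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tk}{\tilde k}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

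\title[Crystal bases beyond tensor modules]
{Quantum Queer Superalgebra and \\ Crystal Bases beyond Tensor Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we extend the existence and uniqueness theorem for crystal bases over $U_q(\qn)$ from tensor modules to lowest weight modules whose weights may be non-integral or infinite. It follows that a finite-dimensional simple module with rational highest weight $\la$ has a crystal basis if and only if $\la_n\ge0$. It also follows that the upper half of $U_q(\qn)$, tensored with a Clifford algebra, has a unique crystal basis. Its crystal is the one proposed by Salisbury and Scrimshaw, and it projects onto the crystal basis of every simple tensor module.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's theory of crystal bases \cite{Kas} has two parts. Every integrable highest weight module has a crystal basis. One half of the quantum group has a crystal basis as well, and this basis projects onto all the others.

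For the Lie superalgebra $\mathfrak{gl}(m|n)$, both parts are now available. Crystal bases were constructed for tensor modules by Benkart, Kang and Kashiwara \cite{BKK}, for Kac modules by Kwon \cite{Kw}, and for the negative half by Jang, Kwon and Uruno \cite{JKU1}. The last three authors have also treated parabolic Verma modules and the negative half in the orthosymplectic case \cite{JKU2,JKU3}.

Less is known for the queer Lie superalgebra $\qn$, whose extremal weight spaces are Clifford modules. Grantcharov, Jung, Kang, Kashiwara and Kim defined crystal bases in this setting. They announced in \cite{G1}, and proved in \cite{G2}, existence and uniqueness for the category $\Oint$ of tensor modules. The resulting crystals $B(\la)$ were realized by tableaux in \cite{G3} and studied axiomatically in \cite{AO,GHPS}. Salisbury and Scrimshaw \cite{SS} showed that the $B(\la)$, viewed as lowest weight crystals, have a direct limit $B(-\infty)$. They proposed it as the crystal of the upper half $U^+$, and recovered $B(\la)$ from it when $\la$ has maximal length. Their construction is combinatorial and produces neither a lattice nor operators on $U^+$; see also the introduction of \cite{JKU2}. To our knowledge, no crystal basis has been constructed for a $U_q(\qn)$-module outside $\Oint$, for instance for the quantum analogues of the half-integer weight modules of \cite{CK}.

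The purpose of this paper is to construct such bases. A strict partition $\la$ is determined by $z=q^{4\la_n}$ and its successive differences. We allow $z$ to be any power series without constant term, and we allow any of the nonzero differences to be infinite. Our main result, Theorem~\ref{th:main}, gives existence, uniqueness, the decomposition of crystal bases and the Pieri rule for all these weights. When the differences are finite, it yields crystal bases for all finite-dimensional simple modules with rational highest weight and $\la_n\ge0$, and this inequality is necessary (Corollary~\ref{cor:fd}). When they are all infinite and $z=0$, the module is $U^+$ tensored with a Clifford algebra and the crystal is $B(-\infty)$. This establishes the proposal of \cite{SS} for the upper half, with one amendment: the Clifford factor does not split off from the lattice (Example~\ref{ex:cl}). We also recover from it the crystal basis of every simple tensor module, with no condition on the length of $\la$.

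The proof takes the theorem of \cite{G2} as its input. We encode a crystal basis by the Clifford elements through which closed words in the Kashiwara operators act on the lowest weight space, and we follow these elements as the weight varies. The operators at infinite weights and the projection argument are modelled on \cite{Kas}. The use of lowest weights is due to \cite{SS}, and a limit of crystal bases was used for $\mathfrak{gl}(m|n)$ in \cite{JKU1}.

\section{The quantum queer superalgebra}

Fix integers $n\ge2$ and $p\ge1$. Let $\F=\C((q^{1/p}))$ and $\A=\C[[q^{1/p}]]$, and let $\m$ be the maximal ideal of $\A$. The case $p=1$ is the setting of \cite{G1,G2}; larger $p$ allows fractional weights. Limits are $q$-adic. All modules, subspaces and lattices are $\Z_2$-graded, and tensor products obey the sign rule.

Let $U=U_q(\qn)$ be the superalgebra over $\F$ of \cite[Definition 1.1]{G2}, with generators $e_i,f_i,e_{\ol i},f_{\ol i}$ $(1\le i<n)$, $k_{\ol j}$ $(1\le j\le n)$ and $q^h$. We use the notation $k_j$, $\epsilon_j$, $P$, $\alpha_i$, $h_i=k_i-k_{i+1}$, $U^\pm$, $U^0$, $\V$, $\B$ of that paper. The algebra $U$ is graded by the root lattice. We write $\beta=\sum\beta_i\alpha_i$ for its elements, with $\beta_0=\beta_n=0$, and $Q_+$ for the positive cone.

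We need the triangular decomposition \cite{GJKK} and the PBW theorem \cite{Ol,DW,CLZ}. The elements $q^hk_{\ol1}^{a_1}\cdots k_{\ol n}^{a_n}$ with $a_j\in\{0,1\}$ form a basis of $U^0$, and
\begin{equation}\label{eq:pbw}
U\simeq U^+\ot U^0\ot U^-,\qquad
\sum_\beta\dim U^+_\beta\,e^\beta=\prod_{\alpha>0}\frac{1+e^\alpha}{1-e^\alpha}.
\end{equation}
The order of the factors is obtained from the usual one by the automorphism $e_i\leftrightarrow f_i$, $q^h\mapsto q^{-h}$, $k_{\ol j}\mapsto\sqrt{-1}\,k_{\ol j}$, which exchanges $U^+$ and $U^-$.

Set
$$c_j=q^{k_j-1}k_{\ol j},\qquad f_i'=f_iq^{1-h_i},\qquad Y_i=q^{-2h_i},\qquad Z_j=q^{4k_j}.$$
With $a_{ij}=\langle h_i,\alpha_j\rangle$, the defining relations of $U$ give
\begin{gather}
c_j^2=\frac{1-Z_j}{1-q^4},\qquad c_ic_j=-c_jc_i\ \ (i\ne j),\qquad Z_{i+1}=Z_iY_i^2,\label{eq:cl}\\
e_{\ol i}=c_ie_i-q^2e_ic_i=e_ic_{i+1}-q^2c_{i+1}e_i,\qquad c_je_i=e_ic_j\ \ (j\ne i,i+1),\label{eq:ce}\\
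\begin{aligned}
f_i'e_j&=q^{-a_{ij}}e_jf_i'+\delta_{ij}\frac{1-Y_i}{1-q^2},\\
f_i'e_{\ol j}&=q^{-a_{ij}}e_{\ol j}f_i'+\delta_{ij}(c_{i+1}-c_iY_i).
\end{aligned}\label{eq:fe}
\end{gather}
From \eqref{eq:cl} and \eqref{eq:ce} we deduce
\begin{equation}\label{eq:cebar}
\begin{gathered}
c_ie_{\ol i}+q^2e_{\ol i}c_i=e_i=q^2c_{i+1}e_{\ol i}+e_{\ol i}c_{i+1},\\
c_je_{\ol i}=-e_{\ol i}c_j\quad(j\ne i,i+1).
\end{gathered}
\end{equation}

\begin{definition}
Let $\D\subset U$ be the subalgebra generated by $c_1$ and all $e_i,f_i'$.
\end{definition}

By these relations, $\D$ contains $U^+$ and the algebra $\D^0$ generated by the $c_j$, $Y_i$ and $Z_1$. The algebra $\D^0$ is the Clifford algebra \eqref{eq:cl} over the polynomial ring $\F[Z_1,Y_1,\dots,Y_{n-1}]$. The advantage of $\D$ over $U$ is that $Z_1$ and the $Y_i$ may act by zero. We have
\begin{equation}\label{eq:delta}
\begin{gathered}
\Delta(e_i)=e_i\ot q^{-h_i}+1\ot e_i,\qquad \Delta(f_i')=f_i'\ot q^{-h_i}+1\ot f_i',\\
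\Delta(c_1)=c_1\ot q^{2k_1}+1\ot c_1.
\end{gathered}
\end{equation}
Hence the tensor product of a $\D$-module with a $U$-module is a $\D$-module.

A \emph{weight} is a tuple $\xi=(z;m_1,\dots,m_{n-1})$ with $z\in\F$ and $m_i\in\Z\cup\{\infty\}$. Put $y_i=q^{2m_i}$, where $q^\infty=0$, and $z_j=z(y_1\cdots y_{j-1})^2$. For $\mu\in P$, let $\xi+\mu$ be the weight with entries $zq^{4\langle k_1,\mu\rangle}$ and $m_i-\langle h_i,\mu\rangle$.

A \emph{module of type $\xi$} is a graded $\D$-module $M=\bigoplus_{\beta\in Q_+}M_\beta$ with finite-dimensional pieces, such that $Z_1$ and $Y_i$ act on $M_\beta$ by the scalars $z$ and $y_i$ of $\xi+\beta$. We call $\beta$ the \emph{depth}. Submodules are understood to be graded. We call $M$ \emph{integrable} if $e_i$ is locally nilpotent whenever $m_i<\infty$. For such an $i$, the module $M$ is then an integrable $U_q(\mathfrak{sl}_2)$-module, with $q^{h_i}=q^{\langle h_i,\beta\rangle-m_i}$ on $M_\beta$ and $f_i=f_i'q^{h_i-1}$.

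\begin{definition}
A weight $\xi$ is \emph{admissible} if $z\in\m\cup\{1\}$, all $m_i\ge0$, and $m_i=0$ implies $z_i=1$.
\end{definition}

For admissible $\xi$, let $\Cl_\xi$ be the quotient of $\D^0$ by the relations $Z_1=z$, $Y_i=y_i$, and $c_j=0$ whenever $z_j=1$. It has dimension $2^r$, where $r=\#\{j\,;\,z_j\ne1\}$. Let $\Cl_\xi^\A$ be the $\A$-span of the monomials in the $c_j$. Its reduction modulo $\m$ is the complex Clifford algebra on $r$ generators of square $1$. This reduction and $\Cl_\xi$ are both simple superalgebras.

By \eqref{eq:ce}--\eqref{eq:cebar}, $U^+\ot\D^0$ is a $\D$-submodule of $U\ot_{U^0U^-}U^0=U^+\ot U^0$. So every nonzero finite-dimensional $\Cl_\xi$-module $C$ gives a Verma module $U^+\ot C$ of type $\xi$. The action is computed by moving $f_i'$, $c_j$, $Y_i$, $Z_1$ to the right. The same computation shows that if $S$ is a $\D^0$-stable subspace of a $\D$-module and all $f_i'$ kill $S$, then $U^+S$ is a submodule and a quotient of $U^+\ot S$.

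Let $V(C)$ be the quotient of $U^+\ot C$ by the largest submodule that vanishes in depth $0$, and put $V^\xi=V(\Cl_\xi)$. A vector $u$ of depth $\beta$ vanishes in $V(C)$ exactly when $\D_{-\beta}u=0$. The functor $C\mapsto V(C)$ is additive and takes simple modules to simple modules. Up to parity change, every $V(C)$ is therefore a direct sum of copies of one simple summand of $V^\xi$.

\begin{example}
\begin{enumerate}[(1)]
\item A strict partition $\la=(\la_1,\dots,\la_n)$ gives the admissible weight
$$\xi_\la=(q^{4\la_n};\la_{n-1}-\la_n,\dots,\la_1-\la_2).$$
We call these weights \emph{polynomial}. The simple $U$-module $V(\la)$, graded from its lowest weight $w_0\la$, is $V(C)$ for $C=V(\la)_{w_0\la}$. Thus $V^{\xi_\la}$ lies in $\Oint$.
\item The same formula gives an admissible weight if $\la_n$ is any positive element of $\frac1p\Z$ and the differences are positive integers. The modules $V(C)$ are again $U$-modules.
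\item The weight $\xi_\infty=(0;\infty,\dots,\infty)$ is admissible. We write $\Cl=\Cl_{\xi_\infty}$.
\end{enumerate}
\end{example}

\section{Crystal bases}

Let $M$ be an integrable module of type $\xi$. Let $u\in M_\beta$ and $t=m_i-\langle h_i,\beta\rangle$. There is a unique string decomposition
$$u=\sum_{\max(0,-t)\le k\le\beta_i}e_i^{(k)}u_k,\qquad f_i'u_k=0 .$$
For $t<\infty$ this is the representation theory of $U_q(\mathfrak{sl}_2)$. For $t=\infty$, relation \eqref{eq:fe} is the $q$-boson relation and the decomposition is that of \cite[\S3.2]{Kas}. We define
\begin{gather*}
\te_iu=\sum_ke_i^{(k+1)}u_k,\qquad \tf_iu=\sum_{k\ge1}e_i^{(k-1)}u_k,\\
\tk=c_1,\qquad \te_{\ol1}=c_1e_1-e_1c_1,\qquad \tf_{\ol1}=f_1'c_1-c_1f_1'.
\end{gather*}
On finite-dimensional $U$-modules, these are exactly the Kashiwara operators of \cite{G1}. They commute with homomorphisms. Put $I=\{1,\dots,n-1,\ol1\}$ and $\alpha_{\ol1}=\alpha_1$.

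\begin{definition}
A \emph{crystal basis} of $M$ is a triple $(L,B,l_B)$ as follows.
\begin{enumerate}[{\rm(a)}]
\item $L=\bigoplus L_\beta$, where $L_\beta$ is an $\A$-lattice in $M_\beta$, and $L$ is stable under $\tk$ and all $\te_i,\tf_i$ $(i\in I)$.
\item $B=\bigsqcup B_\beta$ is a set with mutually inverse partial maps $\te_i,\tf_i$ of degrees $\pm\alpha_i$ $(i\in I)$. Undefined values are written $0$.
\item $L_\beta/\m L_\beta=\bigoplus_{b\in B_\beta}l_b$, with $l_b\neq0$ and $\tk\,l_b\subset l_b$. Each $T\in\{\te_i,\tf_i\}_{i\in I}$ induces an isomorphism $l_b\to l_{Tb}$ if $Tb\ne0$, and kills $l_b$ otherwise.
\end{enumerate}
\end{definition}

This is the definition of \cite{G1}, with weights replaced by depths. A \emph{word} is a product of Kashiwara operators, and it is \emph{closed} if it has degree $0$. Words act on $B$, where we let $\tk$ act as the identity. For a word $w$, let $w^*$ be the reversed word with $\te_i$ and $\tf_i$ exchanged.

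\begin{lemma}\label{le:cont}
For $1\le i<n$, the operators $\te_i,\tf_i$ on $M_\beta$ are noncommutative polynomials in $e_i,f_i'$ that depend only on $\beta_i$ and $t$. As $t\to\infty$, their coefficients converge to those for $t=\infty$.
\end{lemma}

\begin{proof}
For $k\ge1$, relation \eqref{eq:fe} gives
$$f_i'e_i^{(k)}u_k=\sigma_k\,e_i^{(k-1)}u_k,\qquad \sigma_k=q^{1-k}\,\frac{1-q^{2(t+k+1)}}{1-q^2}.$$
So $e_if_i'$ acts on the $k$-th term of the string decomposition by $0$ if $k=0$, and by the scalar $[k]\sigma_k$ of order $2-2k$ if $k\ge1$. These eigenvalues are distinct, also for $t=\infty$. The projection $E_k$ onto the $k$-th term is therefore a Lagrange interpolation polynomial in $e_if_i'$, continuous at $t=\infty$. Finally, $\te_i=\sum_k[k+1]^{-1}e_iE_k$ and $\tf_i=\sum_{k\ge1}\sigma_k^{-1}f_i'E_k$.
\end{proof}

Consequently, a word $w$ acts on $M_0$ as an element $D_w\in\D$ that depends only on $w$ and the $m_i$, and is continuous at $m_i=\infty$. The next lemma is a lowest weight version of the invariance statement in the main theorem of \cite{G1}.

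\begin{lemma}\label{le:cl}
Suppose that all $m_i\ge0$. If $\beta_1=\dots=\beta_i=0$ and $t=m_i+\beta_{i+1}$, then on $M_\beta$ we have
\begin{equation}\label{eq:rec}
(1-q^2)c_{i+1}=(1-q^{2t})\,\tf_ic_i\te_i+(q^{2t}-q^2)c_i .
\end{equation}
Hence each $c_j$ acts on $M_0$ as an $\A$-linear combination of words $w^*\tk w$.
\end{lemma}

\begin{proof}
The operator $f_i'$ kills $M_\beta$. If $t=0$, then $e_i$ kills $M_\beta$ by integrability, and so does $e_{\ol i}$ by \eqref{eq:ce}. Then \eqref{eq:fe} gives $c_{i+1}=c_i$, as required. If $t>0$, then $\te_i=e_i$ on $M_\beta$ and $\tf_i=\frac{1-q^2}{1-q^{2t}}f_i'$ on $M_{\beta+\alpha_i}$. On $M_\beta$ we have
$$f_i'c_ie_i=f_i'(e_{\ol i}+q^2e_ic_i)=c_{i+1}-q^{2t}c_i+q^2\frac{1-q^{2t}}{1-q^2}c_i,$$
which gives \eqref{eq:rec}. By induction on $j$, it follows that $c_j$ is a combination of the stated kind on every $M_\beta$ with $\beta_1=\dots=\beta_{j-1}=0$.
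\end{proof}

We use the following known results. They are stated for $p=1$ and persist under extension of scalars.

\begin{theorem}[\cite{GJKK,G2,G3}]\label{th:known}
\leavevmode
\begin{enumerate}[{\rm(a)}]
\item For a strict partition $\la$, the module $V(\la)$ has a crystal basis whose crystal $B(\la)$ is connected and has a single element $b_0$ of weight $w_0\la$. The character of $B(\la)$ is the Schur $P$-polynomial $P_\la(x_1,\dots,x_n)$.
\item The category $\Oint$ is semisimple and closed under tensor products. The crystal of any crystal basis in it is a disjoint union of crystals $B(\nu)$.
\item A tensor product of crystal bases in $\Oint$ is a crystal basis. On $b_1\ot b_2$, the operator $\te_i$ $(i\ne\ol1)$ acts on $b_1$ if $\varphi_i(b_1)\ge\varepsilon_i(b_2)$, the operator $\tf_i$ acts on $b_1$ if $\varphi_i(b_1)>\varepsilon_i(b_2)$, and $\te_{\ol1},\tf_{\ol1}$ act on $b_1$ if $\langle k_1,\wt b_2\rangle=\langle k_2,\wt b_2\rangle=0$. In all other cases they act on $b_2$.
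\item {\rm(\cite[Corollary 1.16]{G3})} An element $a_1\ot\cdots\ot a_N\in\B^{\ot N}$ is the element $b_0$ of its component if and only if $w_0\wt(a_k\ot\cdots\ot a_N)$ is a strict partition for every $k$.
\end{enumerate}
\end{theorem}

We also use two standard formulas \cite[Chapter III]{Mac}. The product $P_\la P_{(1)}$ is the sum of the $P_{\la+\epsilon_j}$ over all strict partitions $\la+\epsilon_j$. If $\la_n>0$, then
\begin{equation}\label{eq:P}
P_\la=\prod_{i<j}\frac{x_j+x_i}{x_j-x_i}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,x^{\sigma w_0\la}.
\end{equation}

The embeddings in the next lemma go back to \cite{SS}. We give a short proof of the form that we need.

\begin{lemma}\label{le:emb}
Let $\la$ and $\la+\mu$ be strict partitions, where $\mu$ is a partition. There is a unique map $B(\la)\to B(\la+\mu)$ that fixes $b_0$ and sends $i$-arrows to $i$-arrows for all $i\in I$. It is injective. It is an isomorphism if $\la_n>0$ and $\mu=(1^n)$.
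\end{lemma}

\begin{proof}
Uniqueness follows from connectedness. Realize $B(\la)$ in $\B^{\ot|\la|}$ and put $u=1^{\ot\mu_n}\ot2^{\ot\mu_{n-1}}\ot\cdots\ot n^{\ot\mu_1}$. Then $\varphi_i(u)=0$ for $1\le i<n$. By Theorem~\ref{th:known}(d), $u\ot b_0$ is the lowest element of a component $B(\la+\mu)$. By Theorem~\ref{th:known}(c), $\te_i(u\ot b)=u\ot\te_ib$ whenever $\te_ib\ne0$, for every $i\in I$. So $b\mapsto u\ot b$ is the required map. In the last case we also have $\varepsilon_i(u)=0$ and $\langle k_1,\wt b\rangle>0$ for all $b$, so $u\ot B(\la)$ is a whole component.
\end{proof}

Let $\xi$ be admissible. Call $z$ \emph{free} if $z\in\m$, and call $y_i$ \emph{free} if $m_i=\infty$. An \emph{approximant} of $\xi$ is a polynomial weight $\xi'=\xi_\la$ obtained by replacing a free $z$ by $q^{4s}$ with $s\ge1$, and each infinite $m_i$ by an integer $m_i'\ge1$. It is \emph{large} if all these integers are large. By Lemma~\ref{le:emb}, the crystals $B(\la)$ of the approximants form a directed system, and we put
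$$B(\xi)=\varinjlim B(\la).$$
This crystal is connected, and $B(\xi)_0=\{b_0\}$. Increasing $s$ induces isomorphisms, so $B(\xi_\la)=B(\la)$. Since $V(\la)=U^+V(\la)_{w_0\la}$, we have $|B(\la)_\beta|\le\dim U^+_\beta$. Hence:
\begin{equation}\label{eq:stable}
\parbox{0.84\textwidth}{In any finite set of depths, $B(\xi)$ and $B(\xi')$ have the same vertices and arrows once the $m_i'$ are large, whatever the value of $s$.}
\end{equation}
The crystal $B(\xi_\infty)$ is the limit of all the $B(\la)$. By the uniqueness in Lemma~\ref{le:emb}, it is the crystal $B(-\infty)$ of \cite{SS}.

\begin{lemma}\label{le:spec}
Let $\xi$ be admissible.
\begin{enumerate}[{\rm(a)}]
\item Let $M^\xi$ be $V^\xi$ or $V^\xi\ot\V$. Consider a linear map from a direct sum of graded pieces of $M^\xi$ to a product of graded pieces, given by a matrix of elements of $\D$. If its rank is at least $N$, then the same matrix has rank at least $N$ on $M^{\xi'}$ for arbitrarily large approximants $\xi'$.
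\item We have $\dim V^\xi_\beta\le2^r|B(\xi)_\beta|$, and $V^\xi$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compose the map on one side with the surjection $U^+\ot\Cl_\xi\to V^\xi$, and on the other side with the injections $u\mapsto(Du)_{D\in\D_{-\beta}}$ of $V^\xi_\beta$ into a product of copies of $\Cl_\xi$. Tensor these with $\V$ if necessary. The rank does not change. In monomial bases, the entries of the resulting matrix are polynomials in the free coordinates. Large approximants are Zariski dense in the space of free coordinates, so a minor that is nonzero at $\xi$ is nonzero at one of them.

(b) We have $\dim V^{\xi'}_\beta=2^r|B(\xi')_\beta|$, so the inequality follows from (a) applied to the identity map. If $m_i<\infty$ and $V^{\xi'}_\beta\ne0$, then $\beta_i\le m_i+\beta_{i-1}+\beta_{i+1}$ by Weyl group symmetry. By (a), the same bound holds for $V^\xi$. Hence $e_i$ is locally nilpotent.
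\end{proof}

\section{Existence and uniqueness}

We can now state the main theorem. For polynomial weights, parts (a)--(c) are the lowest weight forms of parts (a), (d) and (e) of the main theorem of \cite{G1}, with $\V$ placed on the right.

\begin{theorem}\label{th:main}
Let $\xi$ be an admissible weight and $C$ a nonzero finite-dimensional $\Cl_\xi$-module.
\begin{enumerate}[{\rm(a)}]
\item If $(L,B,l_B)$ is a crystal basis of $V(C)$, then $L_0$ is stable under $c_1,\dots,c_n$. Conversely, every lattice $C^\A\subset C$ stable under $c_1,\dots,c_n$ extends to a unique crystal basis of $V(C)$ with $L_0=C^\A$ and $|B_0|=1$. Its crystal is $B(\xi)$.

\item Suppose that a module $M$ of some type is a finite direct sum of modules $V(C_a)$ with admissible weights $\xi_a$, starting in distinct depths. Then every crystal basis of $M$ is a direct sum of crystal bases of the $V(C_a)$. The crystal of the $a$-th summand is a disjoint union of copies of $B(\xi_a)$.

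\item The tensor product of the crystal basis in {\rm(a)} with that of $\V$ is a crystal basis, governed by the rule of Theorem~{\rm\ref{th:known}(c)}. Let $J$ be the set of $j$ such that $\xi+\epsilon_j$ is admissible. Then
$$V(C)\ot\V\simeq\bigoplus_{j\in J}V(C_j),\qquad B(\xi)\ot\B\simeq\bigsqcup_{j\in J}B(\xi+\epsilon_j),$$
where $C_j$ is a $\Cl_{\xi+\epsilon_j}$-module of dimension $2\dim C$.

\item If $\xi=\xi_\infty$, then $V(C)=U^+\ot C$. In particular, $U^+\ot\Cl$ has a unique crystal basis with $L_0=\Cl^\A$ and $|B_0|=1$, and its crystal is $B(-\infty)$.

\item Let $\xi=\xi_\la$ be polynomial and let $(L,B(\la),l)$ be as in {\rm(a)}. Make $C'=\Cl\ot C$ a $\Cl$-module by $c_j\mapsto c_j\ot q^{2k_j}+1\ot c_j$. Let $(L',B(-\infty),l')$ be the crystal basis of $U^+\ot C'$ with $L'_0=\Cl^\A\ot L_0$. Then the map
$$\pi\colon U^+\ot C'\to\Cl\ot V(C),\qquad u\ot a\ot v\mapsto(-1)^{|u||a|}a\ot uv,$$
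sends $L'$ onto $\Cl^\A\ot L$. Modulo $\m$, it maps $l'_b$ isomorphically onto $(\Cl^\A/\m\Cl^\A)\ot l_b$ if $b\in B(\la)\subset B(-\infty)$, and it kills $l'_b$ otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fd}
Let $V$ be a finite-dimensional simple weight module over $U$ with highest weight $\la\in\frac1pP$. Then $V$ has a crystal basis if and only if $\la_n\ge0$. If $\la_n>0$, it has one with crystal $B(\la+(1-\la_n)(1^n))$, up to a shift of weights.
\end{corollary}

\begin{proof}
Let $C=V_{w_0\la}$, a simple $U^0$-module. On $C$ we have $\tk^2=(1-q^{4\la_n})/(1-q^4)$, so a stable lattice can exist only if $\la_n\ge0$. Assume this, and define $\xi_\la$ by the same formula as before. The $m_i$ are non-negative integers. If $m_i=0$, then $c_{i+1}=c_i$ on $C$ by \eqref{eq:rec}. These operators anticommute, so $c_i^2=0$ and $z_i=1$. Thus $\xi_\la$ is admissible. If $z_j=1$, then $c_j^2=0$ on $C$, so the submodule $c_jC$ is proper and hence zero. Therefore $C$ is a $\Cl_{\xi_\la}$-module and $V=V(C)$. Now apply Theorem~\ref{th:main}(a) to any $\Cl^\A_{\xi_\la}$-lattice in $C$.
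\end{proof}

\begin{example}\label{ex:cl}
In $U^+\ot\Cl$, relations \eqref{eq:ce} and \eqref{eq:fe} give
$$\te_{\ol1}1=e_{\ol1}\ot1-(1-q^2)e_1\ot c_1,\qquad \tf_1\te_{\ol1}1=(1-q^2)(c_2-c_1).$$
Hence $\te_{\ol1}b_0=\te_1b_0$ and $\te_{\ol1}1\equiv e_1\ot(c_2-c_1)$ modulo $\m L$. So $e_{\ol1}\ot1-e_1\ot c_2$ lies in $\m L$, whereas $e_1\ot c_2$ does not. Consequently $L$ is not of the form $L^+\ot\Cl^\A$ for a lattice $L^+\subset U^+$.
\end{example}

The rest of the paper is the proof of Theorem~\ref{th:main}. Let $\xi$ be admissible and $w$ a closed word. The element $D_w$ acts on the depth $0$ part of $U^+\ot C$ through an element $\phi_\xi(w)\in\Cl_\xi$ that is independent of $C$. Thus $w$ acts as $\phi_\xi(w)$ on $M_0$ for every integrable module $M$ of type $\xi$ such that $M_0$ is a $\Cl_\xi$-module.

We call $\xi$ \emph{good} if the following hold for every closed word $w$:
\begin{enumerate}[(i)]
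\item $\phi_\xi(w)\in\Cl_\xi^\A$;
\item $\phi_\xi(w)\equiv0$ modulo $\m$ if $wb_0=0$ in $B(\xi)$;
\item $\phi_\xi(w)$ is invertible modulo $\m$ if $wb_0=b_0$ and $\tk$ does not occur in $w$.
\end{enumerate}
We first prove (a)--(c) for good weights, and then show that all admissible weights are good.

\subsection*{Step 1: parts (a) and (b) for good weights}
Let $\xi$ be good and $B=B(\xi)$. For each $b\in B$, choose a word $w_b$ without $\tk$ such that $w_bb_0=b$, taking $w_{b_0}=1$. For any word $w$ of the same degree as $w_b$, the element $w_b^*wb_0$ is $b_0$ if $wb_0=b$, and is $0$ otherwise. Define
\begin{align*}
\Theta&\colon C^{B_\beta}\to V(C)_\beta,& (v_b)_b&\mapsto\textstyle\sum_b w_bv_b,\\
\Psi&\colon V(C)_\beta\to C^{B_\beta},& u&\mapsto(w_b^*u)_b .
\end{align*}
The composite $\Psi\Theta$ has the matrix $(\phi_\xi(w_b^*w_{b'}))$. This matrix has entries in $\Cl^\A_\xi$, and modulo $\m$ it is diagonal and invertible. So $\Theta$ is injective. It is bijective for $C=\Cl_\xi$ by Lemma~\ref{le:spec}(b), and hence for every $C$ by additivity. In particular,
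\begin{equation}\label{eq:dim}
\dim V(C)_\beta=|B(\xi)_\beta|\dim C .
\end{equation}
Given a stable lattice $C^\A$, put
$$L_\beta=\Theta\bigl((C^\A)^{B_\beta}\bigr)=\Psi^{-1}\bigl((C^\A)^{B_\beta}\bigr),\qquad l_b=w_b(C^\A/\m C^\A).$$
In the coordinates given by $\Theta$, a Kashiwara operator $T$ has the matrix $(\Psi\Theta)^{-1}\bigl(\phi_\xi(w_b^*Tw_{b'})\bigr)$, whose entries lie in $\Cl^\A_\xi$. Modulo $\m$, the $(b,b')$ entry vanishes unless $Tb'=b$, and in that case it is invertible if $T\neq\tk$. Hence $(L,B,l_B)$ is a crystal basis.

A graded $\A$-submodule of $V(C)$ that is stable under the Kashiwara operators and has depth $0$ part $C^\A$ contains $\Theta((C^\A)^{B_\beta})$. Its part of depth $\beta$ is also contained in $\Psi^{-1}((C^\A)^{B_\beta})$. So it equals $L$.

Now let $M$ be as in (b), with all $\xi_a$ good, and let $(L,B,l_B)$ be any crystal basis of $M$. Choose a summand $V(C_a)$ whose starting depth $\gamma$ has minimal height. Then $M_\gamma=C_a$. By Lemma~\ref{le:cl}, the $c_j$ preserve $L_\gamma$ and each $l_b$ with $b\in B_\gamma$. Let $L^a\subset V(C_a)$ be the lattice constructed above from $L_\gamma$, and let $\rho\colon M\to V(C_a)$ be the projection. By the preceding paragraph, $L\cap V(C_a)=\rho(L)=L^a$. Thus $L=L^a\oplus(L\cap\ker\rho)$.

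Let $b\in B_\gamma$ and let $w$ be a word. By the matrices above and the Clifford stability of $l_b$, for $w$ without $\tk$ we have $wl_b=w_{b'}l_b$ if $wb_0=b'\in B(\xi_a)$, and $wl_b=0$ if $wb_0=0$. So the component of $b$ is a copy of $B(\xi_a)$. The spaces attached to the components that meet $B_\gamma$ fill $L^a/\m L^a$. If $b''$ lies in any other component, then every word leading to depth $\gamma$ kills $l_{b''}$. Since $\Psi$ is injective modulo $\m$, it follows that $\rho(l_{b''})=0$. The other components therefore form a crystal basis of $\ker\rho$, and (b) follows by induction. The case of one summand gives the remaining assertions of (a).

\subsection*{Step 2: a criterion for goodness}
\emph{Let $\xi$ be admissible, and let $M$ be an integrable module of type $\xi$ such that $M_0$ is a $\Cl_\xi$-module. If $M$ has a crystal basis with crystal $B(\xi)$, then $\xi$ is good.}

Indeed, $L_0$ is a $\Cl^\A_\xi$-module by Lemma~\ref{le:cl}. The simple superalgebra $\Cl^\A_\xi/\m\Cl^\A_\xi$ acts faithfully on $L_0/\m L_0$. By rescaling, an element of $\Cl_\xi$ that preserves $L_0$ must lie in $\Cl_\xi^\A$. Its reduction is zero, or invertible, exactly when it acts so on $L_0/\m L_0=l_{b_0}$. Applying this to $\phi_\xi(w)$ proves the criterion. By Theorem~\ref{th:known}(a), all polynomial weights are good.

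\subsection*{Step 3: the weights $\xi=(z;1,\dots,1)$ with $z\in\m$ are good}
Here $B(\xi)=B(\delta)$ with $\delta=(n,\dots,2,1)$. By \eqref{eq:P}, $P_\delta$ is the Schur polynomial $s_\delta$. Let $W$ be the simple $U_q(\mathfrak{sl}_n)$-module with character $s_\delta$. By Lemma~\ref{le:spec}(b), $V^\xi$ is a $U_q(\mathfrak{sl}_n)$-module of dimension at most $2^n\dim W$. Its depth $0$ part generates a copy of $W\ot\Cl_\xi$, so $V^\xi=W\ot\Cl_\xi$.

Let $E$ be a monomial in the $e_i$, and let $F$ be a monomial of the opposite degree in the $f_i'$. We compute $Fc_1E$ on depth $0$ by moving $c_1$, and then the $f_i'$, to the right. Every term that occurs has exactly one odd factor. Hence only \eqref{eq:ce}, \eqref{eq:fe} and the commutation rules for the $Y_i$ are used, and none of them involves $z$. So $Fc_1E$ acts as $\sum_ja_jc_j$ with scalars $a_j$ independent of $z$. The monomials $F$ span the dual of each weight space of $W$. It follows that each of $\tk,\te_{\ol1},\tf_{\ol1}$ has the form
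$$\sum_jT_j\ot c_j,\qquad T_j\in\operatorname{End}W\text{ independent of }z.$$
The even Kashiwara operators act on the factor $W$ alone.

For $z=q^4$ the weight is polynomial, so Step 1 gives a crystal lattice with depth $0$ part $\Cl^\A_\xi$. The crystal $B(\delta)$ has character $s_\delta$, so it is connected under the even operators. This lattice is therefore $L(W)\ot\Cl_\xi^\A$, where $L(W)$ is the usual crystal lattice of $W$. Applying the odd operators to $L(W)\ot1$, we see that every $T_j$ preserves $L(W)$. Hence, for every $z\in\m$, all Kashiwara operators preserve $L(W)\ot\Cl^\A_\xi$, and their reductions modulo $\m$ do not depend on $z$. So $\xi$ is good.

\subsection*{Step 4: if $\xi$ is good, then (c) holds and $\xi+\epsilon_j$ is good for $j\in J$}
Let $(L,B(\xi),l)$ be as in (a), and let $\mathbf L$ be the standard lattice of $\V$. We first verify the tensor product rule on $L\ot\mathbf L$.

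Fix $i\ne\ol1$. The operators $\te_i^k\tf_i^k-\te_i^{k+1}\tf_i^{k+1}$ project onto the terms of the string decomposition. So $L$ has a basis of $i$-strings whose reductions lie in the spaces $l_b$. For a finite string tensored with $\V$, the rule is Kashiwara's \cite{Kas}. For an infinite string, the matrices of $e_i$ and $f_i'$ in each depth are the limits of those for long finite strings. The rule then follows from Lemma~\ref{le:cont}.

For the odd operators, \eqref{eq:delta} gives the formulas of \cite{G1}:
\begin{align*}
\Delta(\te_{\ol1})&=\te_{\ol1}\ot q^{k_1+k_2}+1\ot\te_{\ol1}-(1-q^2)\,c_1\ot e_1q^{2k_1},\\
\Delta(\tf_{\ol1})&=\tf_{\ol1}\ot q^{k_1+k_2}+1\ot\tf_{\ol1}-(1-q^2)\,c_1\ot f_1q^{k_1+k_2-1}.
\end{align*}
These operators and $\Delta(\tk)$ preserve $L\ot\mathbf L$, and $\Delta(\tk)$ preserves each $l_b\ot l_j$. On $l_b\ot l_j$ with $j\ge3$, they act on the first factor. Put $R=1\ot c_1-c_1\ot1$. Modulo $\m$, we have $\te_{\ol1}=R(1\ot e_1)$ and $\tf_{\ol1}=0$ on $l_b\ot l_2$, while $\tf_{\ol1}=(1\ot f_1)R$ and $\te_{\ol1}=0$ on $l_b\ot l_1$. On $l_b\ot l_1$, the square $R^2=1+c_1^2\ot1$ equals $1$ or $2$, so $R$ is invertible. This proves the rule.

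For a large approximant $\xi'$, the weight $\xi'+\epsilon_j$ is admissible exactly when $j\in J$, and it is then an approximant of $\xi+\epsilon_j$. By Theorem~\ref{th:known} and the formula for $P_\la P_{(1)}$, we have $B(\xi')\ot\B\simeq\bigsqcup_{j\in J}B(\xi'+\epsilon_j)$. By \eqref{eq:stable}, the corresponding isomorphism for $\xi$ exists up to any given height. There are finitely many such isomorphisms for each height, so K\"onig's lemma gives
$$B(\xi)\ot\B=\bigsqcup_{j\in J}B^j,\qquad B^j\simeq B(\xi+\epsilon_j).$$
The component $B^j$ starts in depth $\gamma_j=\epsilon_j-\epsilon_n$. Note that $\gamma_k<\gamma_j$ for $k>j$.

By additivity and \eqref{eq:dim}, it suffices to decompose $M=V^\xi\ot\V$. Let $N^j$ be the submodule generated by the $M_{\gamma_k}$ with $k\in J$ and $k\ge j$. At a large approximant the module lies in $\Oint$, and $N^j$ is the sum of the isotypic components with $k\ge j$. So Lemma~\ref{le:spec}(a) gives
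$$\dim N^j_\beta\le2^{r+1}\sum_{k\in J,\;k\ge j}|B^k_\beta| .$$
On the other hand, the reduction of $N^j\cap(L\ot\mathbf L)$ contains $l_b$ for all $b\in B^k$ with $k\ge j$, because $B^k$ is connected. So equality holds. Hence $N^1=M$, and for $j\in J$ the quotient $N^j/N^{j+1}$ inherits a crystal basis with crystal $B^j$.

This quotient is generated by its lowest piece $C_j$, which has depth $\gamma_j$ and dimension $2^{r+1}$. If the scalar $z_a$ of $\xi+\epsilon_j$ equals $1$, then $c_a$ kills $M_{\gamma_j}$ at all large approximants, by the definition of $\Oint$. By Lemma~\ref{le:spec}(a), it does so at $\xi$. Thus $C_j$ is a $\Cl_{\xi+\epsilon_j}$-module, and $\xi+\epsilon_j$ is good by Step 2. The natural surjection $N^j/N^{j+1}\to V(C_j)$ is an isomorphism by \eqref{eq:dim}.

It remains to split the filtration. For $j\in J$, put
$$S_j=\{v\in M_{\gamma_j}\,;\,f_i'\D^0v=0\text{ for all }i\}.$$
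At a large approximant, $S_j$ is the lowest piece of an isotypic component and has dimension $2^{r+1}$. The dimension of $M_{\gamma_j}$ is the same there as at $\xi$, so Lemma~\ref{le:spec}(a) gives $\dim S_j\ge2^{r+1}$ at $\xi$. By descending induction, assume that $N^{j+1}\simeq\bigoplus_{k>j}V(C_k)$. Every nonzero submodule of $N^{j+1}$ is then nonzero in some depth $\gamma_k$ with $k>j$. The submodule $U^+S_j$ lies in depths $\ge\gamma_j$, so it meets $N^{j+1}$ trivially. Hence $S_j\to C_j$ is injective, and therefore bijective. Thus $N^j=N^{j+1}\oplus U^+S_j$, which proves (c).

\subsection*{Step 5: every admissible weight is good}
Suppose first that all $m_i$ are finite. If $z=1$, then $\xi$ is polynomial. If $z\in\m$, then all $m_i\ge1$. Adding $\epsilon_n,\epsilon_{n-1},\dots,\epsilon_{i+1}$ in this order passes through admissible weights, raises $m_i$ by one, and leaves the other entries unchanged. So $\xi$ is good by Steps 3 and 4.

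In general, let $\xi^{(N)}$ be obtained from $\xi$ by replacing each infinite $m_i$ by $N$. This weight is good. Fix a closed word $w$. The element $D_w$ is continuous at $m_i=\infty$, and the action of $\D$ on a Verma module is polynomial in the $y_i$. Hence $\phi_{\xi^{(N)}}(w)\to\phi_\xi(w)$ in the monomial basis. So $\phi_\xi(w)$ lies in $\Cl^\A_\xi$ and has the same reduction as $\phi_{\xi^{(N)}}(w)$ for large $N$. By \eqref{eq:stable}, the element $wb_0$ is the same in $B(\xi)$ and in $B(\xi^{(N)})$ for large $N$. Thus $\xi$ is good, and (a)--(c) are proved.

\subsection*{Step 6: parts (d) and (e)}
Fix $\beta$. When all differences $\la_i-\la_{i+1}$ are large, only the term $\sigma=1$ of \eqref{eq:P} contributes in depth $\beta$. Comparing with \eqref{eq:pbw}, we get $|B(-\infty)_\beta|=\dim U^+_\beta$. Now (d) follows from \eqref{eq:dim}.

For (e), we use Olshanski's generators $\mathsf L_{ab}$ of $U$, where $a\le b$ lie in $\{\pm1,\dots,\pm n\}$; see \cite{Ol} and \cite[\S5]{DW}. The element $\mathsf L_{ab}$ has degree $\epsilon_{|b|}-\epsilon_{|a|}$, and
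$$\Delta(\mathsf L_{ab})=\sum_{a\le k\le b}\mathsf L_{ak}\ot\mathsf L_{kb},\qquad \mathsf L_{\pm j,\pm j}=q^{\pm k_j}.$$
The elements $k_{\ol j}$ and $e_{\ol i}$ are scalar multiples of $\mathsf L_{-j,j}$ and $q^{k_{i+1}}\mathsf L_{-i-1,i}$. Therefore, modulo terms whose first factor has degree in $Q_+\setminus\{0\}$,
\begin{equation}\label{eq:cong}
\Delta(e_i)\equiv1\ot e_i,\quad \Delta(e_{\ol i})\equiv1\ot e_{\ol i},\quad \Delta(c_j)\equiv c_j\ot q^{2k_j}+1\ot c_j .
\end{equation}

Let $\mu$ be a strict partition with $\mu_n>0$. Let $C^\mu=\Cl_{\xi_\mu}\ot C$ be the depth $0$ part of $V^{\xi_\mu}\ot V(C)$. Consider the composite
$$\pi_\mu\colon U^+\ot C^\mu\to V^{\xi_\mu}\ot V(C)\to\Cl_{\xi_\mu}\ot V(C),$$
where the second map kills the parts of positive depth in the first factor. By \eqref{eq:cong}, the action of the $c_j$ on $C^\mu$ and the map $\pi_\mu$ are given by the formulas in (e).

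The component of $b_0\ot b_0$ in $B(\mu)\ot B(\la)$ is $B(\la+\mu)$. The map $b\mapsto b_0\ot b$ preserves arrows, so it is the embedding of Lemma~\ref{le:emb}. Fix $b\in B(-\infty)$, and let $\xi_\mu$ be a large approximant of $\xi_\infty$. Then $w_b(b_0\ot b_0)$ is the element $b$ of $B(\la+\mu)$. Its first factor is $b_0$ exactly when $b\in B(\la)$. By Theorem~\ref{th:known}(c), the map $v\mapsto\pi_\mu(D_{w_b}v)$ sends $\Cl^\A_{\xi_\mu}\ot L_0$ into $\Cl^\A_{\xi_\mu}\ot L$. Its reduction is an isomorphism onto $(\Cl^\A/\m\Cl^\A)\ot l_b$ if $b\in B(\la)$, and is zero otherwise.

Let $\mu_n$ and all differences $\mu_i-\mu_{i+1}$ tend to infinity. As in Step 5, the matrix of this map converges to that of $v\mapsto\pi(w_bv)$ on $C'$. The latter map therefore has the same properties. Since $L'=\bigoplus_bw_bL_0'$ by Step 1, we obtain $\pi(L')\subset\Cl^\A\ot L$ and the assertion modulo $\m$. Nakayama's lemma, applied in each depth, gives $\pi(L')=\Cl^\A\ot L$. This completes the proof of Theorem~\ref{th:main}. \qed

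\end{document}
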